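\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Isospectral deformations and complex structures]
{Isospectral deformations of $S^n\times T^2$ parametrized by complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

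\begin{document}

\begin{abstract}
We give a short, explicit proof of the theorem of Gordon, Gornet, Schueth, Webb
and Wilson that $S^n\times T^2$, $n\ge4$, carries isospectral deformations
through non-homogeneous metrics with on the order of $n^2$ parameters. Our
parameter is an orthogonal complex structure, and different complex structures
give non-isometric metrics. For every $n\ge 4$, one of our families has varying
maximum scalar curvature.
\end{abstract}

\maketitle

\section*{Introduction}

How freely can a metric on a closed manifold move while the eigenvalues of its
Laplacian stay fixed? Gordon, Gornet, Schueth, Webb and Wilson \cite{GGSWW}
showed that on the product of a sphere and a torus the number of degrees of
freedom grows at least quadratically with the dimension, and that even the
maximum of the scalar curvature can move. We give a simpler proof of their
theorem, in the following form.

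\begin{mainthm}
Let $n\ge4$, let $k=\lfloor n/2\rfloor$, and let $T$ be the two-dimensional
torus. For each of the numbers
\[
d_0=k(k-1)\qquad\text{and}\qquad d_1=2\lfloor k^2/4\rfloor
\]
there is a continuous family $\{g_t\}$, with that many parameters, of
isospectral and pairwise non-isometric Riemannian metrics on $S^n\times T$. None
of these metrics is homogeneous, even locally. In the $d_1$-parameter family, the
maximum of the scalar curvature of $g_t$ is a non-constant function of $t$.
\end{mainthm}

Both numbers are at least $2$ and grow like $n^2$. Both families can be placed in
any $C^\infty$ neighborhood of the product of the round metric with any given
flat metric on $T$.

Milnor's flat tori \cite{M} and the manifolds produced by Sunada's method
\cite{Su} are isospectral but locally isometric. Examples with different local
geometry are due to Szab\'o \cite{Sz1} and Gordon \cite{G1,G2}, and Gordon's
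principle for torus bundles underlies \cite{GGSWW} as well as this note. The
proof in \cite{GGSWW} has three further ingredients. The large families come from
a non-constructive dimension count for pencils of skew-symmetric matrices, due to
Gordon and Wilson \cite[Theorem 2.2]{GW}. Non-isometry comes from the conjugacy
of maximal tori in the isometry group and the description of the isometries of a
nilpotent Lie group. The maximum of the scalar curvature is treated by a separate
one-parameter example with $n=5$.

The closest later work is that of Schueth. In \cite[Chapter 1]{S1} she recast
these examples in terms of connection forms, and in \cite[\S2]{S2} she gave a
general non-isometry criterion, again by means of maximal tori. This streamlines
the geometry, but the large families still have to be supplied by \cite{GW}. We
work in Schueth's setting with different connection forms, which has the
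following advantages.

\begin{itemize}
\item No dimension count is needed. The families are written down, and they are
isospectral because $\cos t+(\sin t)J$ is orthogonal whenever $J$ is an
orthogonal complex structure.
\item No isometry group is studied. One eigenspace of the Laplacian consists of
the linear functions on the sphere, and this forces isometries to preserve the
torus fibers.
\item Nothing is lost in the size of the families. The number $d_0$ equals the
lower bound in \cite[Proposition 9]{GGSWW} for even $n$ and exceeds it by $2$ for
odd $n$. The maximum scalar curvature varies for every $n\ge4$.
\end{itemize}

Several ideas below are borrowed. Proposition \ref{criterion} is Gordon's
principle in the form \cite[Proposition 1.8]{S1}; we include a proof by Rayleigh
quotients, as in \cite[Theorem 1.4]{S2}. Connection forms with non-linear
coefficients appear in \cite[Chapter 2]{S1}, and the last step of Lemma
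\ref{bundle} is \cite[Lemma 2.2]{S2}. Changing complex structures without
changing the spectrum is the theme of the examples in \cite{G1,Sz1} and of
Szab\'o's anticommutator technique \cite{Sz2}. That low eigenspaces of a torus
bundle are invariant under the torus is familiar from the theory of collapsing;
see, e.g., \cite{J}. Beyond standard facts, the only result we use without proof
is O'Neill's formula for the scalar curvature of a submersion.

\section*{Construction of the metrics}

\begin{notation}\label{notation}
Fix $n\ge4$ and put $k=\lfloor n/2\rfloor$. Write the points of the unit sphere
$S^n\subset\R^n\times\R$ as $p=(x,y)$. Let $\LL\subset\R^2$ be a lattice, let
$T=\R^2/\LL$ have coordinates $\theta=(\theta_1,\theta_2)$, and put
$\LL^*=\{\mu\in\R^2:\ip{\mu}{\LL}\subset2\pi\Z\}$. A pair
$\lambda=(\lambda_1,\lambda_2)$ of $1$-forms on $S^n$ defines a metric
\[
g(\lambda)=g_{S^n}+(d\theta_1+\lambda_1)^2+(d\theta_2+\lambda_2)^2
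\]
on $S^n\times T$, where $g_{S^n}$ is the round metric. The translations of $T$
are isometries of $g(\lambda)$, and the volume element is that of the product
metric $g(0)$. If $E_1,\dots,E_n$ is a local orthonormal frame on $S^n$, then the
vector fields
\[
X_a=E_a-\lambda_1(E_a)\,\partial_{\theta_1}-\lambda_2(E_a)\,\partial_{\theta_2}
\qquad(1\le a\le n)
\]
together with $\partial_{\theta_1},\partial_{\theta_2}$ form an orthonormal frame
for $g(\lambda)$. For $\mu\in\R^2$ we write
$\mu\cdot\lambda=\mu_1\lambda_1+\mu_2\lambda_2$.
\end{notation}

\begin{proposition}[\cite{G2}, {\cite[Proposition 1.8]{S1}}]\label{criterion}
Suppose that for each $\mu\in\LL^*$ there is an isometry $R$ of $S^n$ with
$R^*(\mu\cdot\lambda)=\mu\cdot\lambda'$. Then $g(\lambda)$ and $g(\lambda')$ are
isospectral.
\end{proposition}

\begin{proof}
Fourier expansion on $T$ splits $L^2(S^n\times T)$ into the spaces $H_\mu$,
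$\mu\in\LL^*$, of functions $f=\varphi(p)e^{i\ip{\mu}{\theta}}$. Since $T$ acts
isometrically, both Laplacians preserve this splitting. The frame in Notation
\ref{notation} gives
\begin{equation}\label{energy}
|df|^2_{g(\lambda)}=|d\varphi-i\varphi\,\mu\cdot\lambda|^2+|\mu|^2|\varphi|^2 .
\end{equation}
Thus the unitary map of $H_\mu$ given by $\varphi\mapsto\varphi\circ R$ carries
the Rayleigh quotient of $g(\lambda)$ to that of $g(\lambda')$. By the min-max
principle, the two Laplacians have the same spectrum on each $H_\mu$.
\end{proof}

\begin{definition}\label{metrics}
Let $V=\R^{2k}\subset\R^n$. A \emph{complex structure} is an orthogonal map
$J:V\to V$ with $J^2=-\Id$. We extend it by zero on $V^\perp$, so that it is a
skew-symmetric map of $\R^n$. Fix one complex structure $I$.

(i) Let $\JJ_0\cong SO(2k)/U(k)$ be a connected component of the space of all
complex structures. Let $\JJ_1$ be the set of complex structures that equal $I$
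on some $I$-invariant subspace $W\subset V$ of complex dimension
$\lfloor k/2\rfloor$, and equal $-I$ on $V\cap W^\perp$. Thus $\JJ_1$ is a complex
Grassmannian, and its elements commute with $I$. For $c\in\{0,1\}$, the space
$\JJ_c$ is a compact connected manifold of real dimension $d_c$.

(ii) For a smooth curve $w:[-1,1]\to V$, define $1$-forms on $S^n$ by
\[
\omega_w=\ip{w(y)}{x}\,dy,\qquad \sigma=\tfrac12\ip{Ix}{dx}.
\]
The form $\omega_w$ is linear in $w$. If $B\in O(n)$ preserves $V$ and acts on
$S^n$ by $(x,y)\mapsto(Bx,y)$, then $B^*\omega_w=\omega_{B^{-1}w}$. If $B$ also
commutes with $I$, then $B^*\sigma=\sigma$.

(iii) Fix $c\in\{0,1\}$, a number $\eps>0$ and a smooth curve $u:[-1,1]\to V$. For
$J\in\JJ_c$ put
\[
\lambda_J=(\,\omega_u\,,\ \omega_{Ju}+c\sigma\,),\qquad g_J=g(\eps\lambda_J).
\]
\end{definition}

\begin{theorem}\label{isospectral}
The metrics $g_J$, $J\in\JJ_c$, all have the same spectrum.
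\end{theorem}

\begin{proof}
Write $\mu=r(\cos t,\sin t)$ and let $R=e^{tJ}\in O(n)$. On $V$ we have
$R=\cos t+(\sin t)J$, so $\mu\cdot\lambda_J=r\,\omega_{Ru}+c\mu_2\sigma$. If
$c=1$, then $R$ commutes with $I$. Hence for either value of $c$,
\[
R^*(\mu\cdot\lambda_J)=r\,\omega_u+c\mu_2\sigma .
\]
The right side does not involve $J$, so Proposition \ref{criterion} applies to
any two members of the family.
\end{proof}

\section*{Scalar curvature}

The squared norm of a $2$-form $\Omega$ on $S^n$ is
$|\Omega|^2=\sum_{a<b}\Omega(E_a,E_b)^2$. In pointwise formulas we abbreviate
$u(y)$ to $u$ and $w(y)$ to $w$.

\begin{proposition}\label{scalar}
The scalar curvature of $g_J$ at $(x,y,\theta)$ is
\[
\scal=n(n-1)-\frac{\eps^2}{2}\bigl(2|u|^2+c^2k-Q_J(x,y)\bigr),
\]
where
\[
Q_J(x,y)=\ip{u}{x}^2+\ip{Ju}{x}^2+y^2|u|^2+|cIx-yJu|^2 .
\]
\end{proposition}

\begin{proof}
For a Riemannian submersion with totally geodesic fibers, O'Neill's formula
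\cite[Corollary 9.37]{B} states that
\[
\scal=\scal_{\rm base}+\scal_{\rm fiber}
-\tfrac14\sum_{a,b}\bigl|[X_a,X_b]^{\rm vert}\bigr|^2,
\]
where the $X_a$ form a horizontal orthonormal frame. The projection of
$(S^n\times T,g(\lambda))$ to $S^n$ is a Riemannian submersion. Its fibers are
flat and totally geodesic, because $\partial_{\theta_1},\partial_{\theta_2}$ are
commuting orthonormal Killing fields. The vertical part of $[X_a,X_b]$ has
components $-d\lambda_i(E_a,E_b)$. So $g(\lambda)$ has scalar curvature
$n(n-1)-\frac12(|d\lambda_1|^2+|d\lambda_2|^2)$.

Now regard $\Omega=d(\omega_w+c\sigma)=\ip{w}{dx}\wedge dy+c\,d\sigma$ as a form
on $\R^{n+1}$ along the sphere. Since $d\sigma=\ip{I\,\cdot}{\cdot}$, its Euclidean
squared norm is $|w|^2+c^2k$. Its contraction with the unit normal $(x,y)$ is
$\ip{w}{x}\,dy+\ip{cIx-yw}{dx}$. Restriction to $S^n$ subtracts the squared norm
of this contraction, so on $S^n$
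\begin{equation}\label{norm}
|d(\omega_w+c\sigma)|^2=|w|^2+c^2k-\ip{w}{x}^2-|cIx-yw|^2 .
\end{equation}
Apply this to the two components of $\lambda_J$, using $|Ju|=|u|$.
\end{proof}

\begin{corollary}\label{inhomogeneous}
If $u(0)\ne0$, then $g_J$ has non-constant scalar curvature. In particular it is
not locally homogeneous.
\end{corollary}

\begin{proof}
For unit vectors $x\in V$ we have
$Q_J(x,0)=\ip{u(0)}{x}^2+\ip{Ju(0)}{x}^2+c^2$. This equals $|u(0)|^2+c^2$ when $x$
is parallel to $u(0)$. It equals $c^2$ when $x$ is orthogonal to $u(0)$ and
$Ju(0)$, which is possible because $\dim V\ge4$.
\end{proof}

\begin{example}\label{maximum}
Let $c=1$ and let $u$ be the constant curve at a unit vector $e\in V$. We show
that the maximum of the scalar curvature of $g_J$ depends on $J\in\JJ_1$. By
Proposition \ref{scalar}, it suffices to show this for $\max Q_J$. Since $e$ and
$Je$ are orthonormal,
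\[
Q_J(x,y)\le|x|^2+y^2+(|x|+|y|)^2\le3 .
\]
Equality holds throughout exactly when
\[
x\in\operatorname{span}\{e,Je\},\qquad |x|=|y|=1/\sqrt2,\qquad Ix=-yJe .
\]
These conditions give $x=yIJe$, which is orthogonal to $Je$ and is therefore a
multiple of $e$. So they imply $Je=\pm Ie$. Conversely, if $Je=\pm Ie$, they hold
at $(x,y)=(IJe,1)/\sqrt2$. Thus $\max Q_J=3$ if $e$ lies in the subspace $W$
defining $J$ or in its orthogonal complement, and $\max Q_J<3$ otherwise. Both
cases occur, since $0\ne W\ne V$.
\end{example}

\section*{Families of large dimension}

It remains to tell the metrics apart. The first component $\omega_u$ of
$\lambda_J$ is the same for all $J$. We choose $u$ so that this component has
almost no symmetry, and then recover $J$ from the second component.

\begin{proposition}\label{nonisometric}
Assume that
\begin{enumerate}
\item[(a)] the only orthogonal maps of $\R^2$ preserving $\LL$ are $\pm\Id$;
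\item[(b)] no $\mu\in\LL^*$ has $|\mu|^2=n$;
\item[(c)] the values of $u$ span $V$, and $|u(y)|>|u(-y)|$ for $0<y\le1$.
\end{enumerate}
Then for all sufficiently small $\eps>0$, the metrics $g_J$, $J\in\JJ_c$, are
pairwise non-isometric.
\end{proposition}

\begin{remark}\label{choices}
The lattices satisfying (a) and (b) are dense among all lattices. Indeed, (a)
fails only when the Gram matrix of a basis lies in one of countably many proper
linear subspaces, one for each element of $GL_2(\Z)\setminus\{\pm\Id\}$, and (b)
fails for only countably many rescalings of a given lattice. If
$e_1,\dots,e_{2k}$ is the standard basis of $V$, then (c) holds for
\[
u_\delta(y)=e_1+\delta\sum_{l=1}^{2k}(1+y)^l\,e_l\qquad(\delta>0).
\]
This is because the coordinates of $u_\delta$ are polynomials of distinct degrees
that are non-negative and strictly increasing on $[-1,1]$. Also
$u_\delta(0)\neq0$.
\end{remark}

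We first deduce the Main Theorem from Proposition \ref{nonisometric}.

\begin{proof}[Proof of the Main Theorem]
Let $c\in\{0,1\}$, choose $\LL$ satisfying (a) and (b), and take $u=u_\delta$. If
$c=1$, Example \ref{maximum} provides two elements of $\JJ_1$ for which the maxima
of $Q_J-2|u|^2$ differ when $\delta=0$. By continuity they still differ for small
$\delta>0$, and we fix such a $\delta$. This choice does not involve $\eps$. If
$c=0$, any $\delta>0$ will do.

Now take $\eps$ small. The metrics $g_J$ depend smoothly on the point $J$ of the
$d_c$-dimensional manifold $\JJ_c$. They are isospectral by Theorem
\ref{isospectral}, pairwise non-isometric by Proposition \ref{nonisometric}, and
not locally homogeneous by Corollary \ref{inhomogeneous}. For $c=1$, their maximum
scalar curvature is non-constant on $\JJ_1$ by Proposition \ref{scalar}. Since
$\JJ_1$ is connected, it is non-constant on some coordinate ball. Restricting to
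that ball (or, for $c=0$, to any coordinate ball) gives a family parametrized by
a ball in $\R^{d_c}$.

Finally, $g_J\to g(0)$ in $C^\infty$ as $\eps\to0$, uniformly in $J$. Since $\LL$
may be taken from a dense set, the families approximate the product of the round
metric with any given flat metric.
\end{proof}

The proof of Proposition \ref{nonisometric} rests on the following lemma.

\begin{lemma}\label{bundle}
Assume {\rm(a)} and {\rm(b)}. For all sufficiently small $\eps>0$ the following
holds. If $J,J'\in\JJ_c$ and $g_J$ is isometric to $g_{J'}$, then there are
$A\in O(n+1)$ and $\eta\in\{\pm1\}$ with
\[
A^*d\lambda_{J'}=\eta\,d\lambda_J .
\]
\end{lemma}

\begin{proof}
By \eqref{energy} with $\mu=0$, each Laplacian acts on functions of $p$ alone as
the Laplacian of $S^n$. So the linear functions of $p$ form an
$(n+1)$-dimensional space of eigenfunctions with eigenvalue $n$. The eigenvalues
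of the product metric $g(0)$ are $l(l+n-1)+|\mu|^2$, with $l\ge0$ and
$\mu\in\LL^*$. By (b), such a number equals $n$ only for $l=1$ and $\mu=0$, so $n$
has multiplicity exactly $n+1$ for $g(0)$. By the min-max principle, eigenvalues
depend continuously on the metric. Hence $n$ has multiplicity at most $n+1$ for
$g_J$ when $\eps$ is small, and by Theorem \ref{isospectral} the same $\eps$ serve
for all $J$. For such $\eps$, the $n$-eigenspace of every $g_J$ is exactly the
space of linear functions of $p$.

An isometry $F$ from $g_J$ to $g_{J'}$ preserves this space. Therefore
\[
F(p,\theta)=(Ap,F_p(\theta))
\]
for a linear map $A$ of $\R^{n+1}$, and $A$ is orthogonal because it maps $S^n$ to
itself. Each $F_p$ is an isometry of the flat torus $T$. By (a) its differential
is $\eta\Id$ with $\eta=\pm1$, and by continuity $\eta$ does not depend on $p$. It
follows that
\[
F^*(d\theta+\eps\lambda_{J'})=\eta\,(d\theta+\eps\lambda_J),
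\]
since the two sides agree on vectors tangent to the fibers and both vanish on
vectors $g_J$-orthogonal to the fibers. Now take exterior derivatives.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonisometric}]
By \eqref{norm} with $c=0$, we have $|d\omega_w|^2=|w|^2|x|^2-\ip{w}{x}^2$ for any
curve $w$. The mean of this function over the level sphere at height $y$ is
\begin{equation}\tag{$*$}
\bigl(1-\tfrac1n\bigr)(1-y^2)\,|w(y)|^2 .
\end{equation}
In particular, $d\omega_w=0$ only if $w=0$.

Suppose that $g_J$ and $g_{J'}$ are isometric, and take $A$ and $\eta$ from Lemma
\ref{bundle}. The first component of the equation there reads
$A^*d\omega_u=\eta\,d\omega_u$. So $A$ preserves the function $h=|d\omega_u|^2$,
and hence fixes the vector $\int_{S^n}h(p)\,p\,dp$. As $h$ is even in $x$, this
vector lies on the $y$-axis. By $(*)$, its $y$-coordinate is a positive multiple
of
\[
\int_{-1}^1y\,(1-y^2)^{n/2}\,|u(y)|^2\,dy,
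\]
which is positive by (c). Thus $A(x,y)=(Bx,y)$ for some $B\in O(n)$. The formulas
$B^*\omega_w=\omega_{B^{-1}w}$ and $(*)$ hold equally for curves $w$ in $\R^n$, so
the first component now gives $B^{-1}u=\eta u$. Since the values of $u$ span $V$,
we conclude that $B=\eta\Id$ on $V$.

It follows that $A^*\omega_{J'u}=\eta\,\omega_{J'u}$ and $A^*\sigma=\sigma$. The
second component of the equation in Lemma \ref{bundle} therefore becomes
\[
d\omega_{(J'-J)u}=c\,(1-\eta)\,d\sigma .
\]
Pulling back by $(x,y)\mapsto(-x,y)$ changes the sign of the left side and
preserves the right side, so both sides vanish. Hence $(J'-J)u=0$, and $J'=J$
by (c).
\end{proof}

\begin{remark}
Our metrics are not the ones in \cite{GGSWW}, whose connection forms have linear
coefficients. We do not reprove the facts established there and in \cite{GW}
about that particular class, for instance that a generic pencil of skew-symmetric
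matrices can be deformed isospectrally. The Main Theorem does not need them.
\end{remark}

\end{document}
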